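# The potential is on the diagonal: a short proof of the reversibility theorem for all-logit dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auletta, Ferraioli, Pasquale, Penna and Persiano proved that the logit dynamics with simultaneous updates is reversible exactly for local interaction games. We give a short proof from the definitions. If the transition matrix $P$ is reversible with respect to $\pi$, put $\Phi(x)=-\frac1{2\beta}\log\big(\pi(x)P(x,x)\big)$. One identity shows that $\Phi$ is an exact potential, and a second shows that it is a sum of two-player terms. The proof uses no cycle criterion, no induction and no outside theorem. The same identities give a stability version of the result.

## 1. The theorem

Consider a game with $n\ge2$ players, finite strategy sets $S_i$, profile set $S=S_1\times\dots\times S_n$, and arbitrary utilities $u_i:S\to\mathbb R$. Write $(s,x_{-i})$ for the profile $x$ with its $i$-th coordinate replaced by $s$.

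Fix $\beta>0$. In the *all-logit dynamics*, all players revise simultaneously and independently by the logit rule:

$$
P(x,y)=\prod_{i=1}^n\frac{e^{\beta u_i(y_i,x_{-i})}}{\sum_{s\in S_i}e^{\beta u_i(s,x_{-i})}}
=\frac1{T(x)}\exp\Big(\beta\sum_i u_i(y_i,x_{-i})\Big). \tag{1}
$$

Here $T(x)$ is the product of the denominators. The chain is *reversible* if some probability distribution $\pi$ satisfies detailed balance: $\pi(x)P(x,y)=\pi(y)P(y,x)$ for all $x,y$.

With the sign convention of [1], a function $\Phi:S\to\mathbb R$ is a *potential* for the game if

$$
u_i(y)-u_i(x)=\Phi(x)-\Phi(y)\qquad\text{whenever }x_{-i}=y_{-i}.
$$

A function on $S$ is *pairwise* if it is a sum of functions that each depend on at most two coordinates. After grouping terms, it has the form $\sum_{i<j}\phi_{ij}(x_i,x_j)$. A *local interaction game* is a game with a pairwise potential.

**Theorem** ([1], Theorem 4.10 and Corollary 4.11). *The all-logit dynamics of a game is reversible if and only if the game is a local interaction game. In that case, if $\Phi(x)=\sum_{i<j}\phi_{ij}(x_i,x_j)$ is a potential, the stationary distribution is*

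$$
\pi(x)\propto\sum_{y\in S}e^{-\beta K(x,y)},\qquad
K(x,y)=\sum_{i<j}\big[\phi_{ij}(y_i,x_j)+\phi_{ij}(x_i,y_j)\big]. \tag{2}
$$

This is the full statement proved in [1]. In particular, the game is not assumed to have a potential, and the strategy sets are arbitrary finite sets. Three points of convention deserve comment.

* **Edge games.** Local interaction games are introduced in [1] as sums of two-player potential games on the edges of a graph. Section 4.4 of [1] then identifies them with the games that have a pairwise potential. The two descriptions agree up to adding to each $u_i$ a function of $x_{-i}$, which does not change $P$. Indeed, the edge potentials sum to a pairwise potential. Conversely, paying $-\phi_{ij}$ to both ends of each edge $ij$ reproduces $u_i$ up to such a function.

  This identification is necessary. On $\{0,1\}^3$, the utilities $u_1=x_2x_3$ and $u_2=u_3=0$ give a uniform $P$, although $u_1$ is not of the form $f(x_1,x_2)+g(x_1,x_3)$.

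* **The case $\beta=0$** must be excluded, since then $P$ is uniform for every game.

* **The function $K$** is written in [1] as $\sum_k\Phi(y_k,x_{-k})-(n-2)\Phi(x)$. This equals the expression in (2): for each term $\phi_{ij}$, the $n-2$ summands with $k\ne i,j$ cancel against the subtracted copies.

## 2. Earlier proofs, and what is new

### The proof of Auletta et al.

The only complete proof I know of the theorem for arbitrary games is that of [1]. In the numbering of the arXiv version, necessity is proved in five stages.

1. Kolmogorov's cycle criterion gives a path criterion, and then an identity for triples of profiles (Lemmas 4.2 and 4.3).
2. The four-cycle criterion of Monderer and Shapley [2] shows that a potential exists (Proposition 4.4).
3. An induction on Hamming distance shows that $K$ is symmetric (Proposition 4.5).
4. A procedure with $\binom n2$ rounds subtracts two-player terms from the potential. A case analysis shows that the remainder vanishes on a Hamming ball of radius two (Lemmas 4.6 and 4.8).
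5. A second induction shows that the remainder vanishes everywhere (Lemma 4.9).

### Probabilistic cellular automata

The phenomenon is older in the theory of probabilistic cellular automata, which are Markov chains with product transition kernels. Stavskaya [3] studied the reversible case, and Kozlov and Vasilyev [4] characterized it. In essence, the positive reversible kernels are those of the form

$$
P(x,y)\propto\exp\Big(\sum_i h_i(y_i)+\sum_{i,j}a_{ij}(y_i,x_j)\Big),\qquad a_{ij}(s,t)=a_{ji}(t,s).
$$

I know [4] through later accounts such as [5, §3], and nothing below depends on it. The failure of reversibility for three-spin interactions is noted in [6].

This gives a second route to the theorem. One first proves the normal form, including the symmetry of the couplings. One then removes the self-couplings $a_{ii}$, translates the result into utility differences, and assembles and checks a potential. Simply quoting the normal form would leave the main difficulty inside the citation.

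### What is new

The contribution is the proof of necessity. We define the potential at the outset as a multiple of the diagonal of $\log(\pi(x)P(x,y))$, and check its two required properties directly. Identity (4) below replaces stages 1–2, and identity (5) replaces stages 3–5. In contrast with the second route, no couplings are extracted or matched, and no self-couplings have to be removed. Section 4 gives a stability statement that I have not seen elsewhere.

Some ingredients are known.

* Expanding about a reference configuration is standard for Markov random fields [7].
* Identity (5) is an instance of the separation of variables used for conditionally specified distributions [8].
* The sufficiency argument is the usual one with a symmetric two-configuration Hamiltonian, as in [5, 9].
* Once the theorem is known, the diagonal formula follows from the relation $K(x,x)=2\Phi(x)$. The new observation is that the formula can be verified beforehand, for an arbitrary game, and so proves the theorem.

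## 3. The proof

### Reversibility implies a pairwise potential

Let $\pi$ satisfy detailed balance. Then $\pi(y)=\sum_x\pi(x)P(x,y)>0$ for every $y$, so we may define $H(x,y)=\beta^{-1}\log\big(\pi(x)P(x,y)\big)$. Detailed balance says that $H(x,y)=H(y,x)$. By (1),

$$
H(x,y)=c(x)+\sum_i u_i(y_i,x_{-i}), \tag{3}
$$

where $c(x)=\beta^{-1}\log(\pi(x)/T(x))$. Put $\Phi(x)=-\tfrac12H(x,x)$.

**$\Phi$ is a potential.** If $x_{-i}=y_{-i}$, then (3) gives

$$
H(x,y)-H(x,x)\;=\;u_i(y)-u_i(x)\;=\;H(y,y)-H(y,x), \tag{4}
$$

because in each outer difference only the $i$-th summand changes. Average the two outer expressions. The off-diagonal terms cancel by symmetry, leaving $u_i(y)-u_i(x)=\Phi(x)-\Phi(y)$.

**$\Phi$ is pairwise.** Fix a profile $o$, and write $x^j=(x_j,o_{-j})$. By (3), $H(x,\cdot)$ is a sum of functions of single coordinates. Its change from $o$ to $x$ is therefore the sum over $j$ of its changes from $o$ to $x^j$. Using this and then symmetry,

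$$
\begin{aligned}
H(x,x)&=H(x,o)+\sum_j\big[H(x,x^j)-H(x,o)\big]\\
&=H(o,x)+\sum_j\big[H(x^j,x)-H(o,x)\big].
\end{aligned}\tag{5}
$$

Expand the last line by (3). Up to sign, its terms are

$$
c(o),\qquad u_i(x_i,o_{-i}),\qquad c(x^j),\qquad u_i\big(x_i,(x^j)_{-i}\big).
$$

Since $x^j$ depends only on $x_j$, each term depends on at most two coordinates of $x$. So $\Phi$ is pairwise.

### A pairwise potential implies reversibility

Let $\Phi(x)=\sum_{i<j}\phi_{ij}(x_i,x_j)$ be a potential, and set $\phi_{ji}(t,s)=\phi_{ij}(s,t)$. By the definition of a potential, the quantity

$$
u_i(y_i,x_{-i})+\sum_{j\ne i}\phi_{ij}(y_i,x_j)
$$

does not depend on $y_i$. Summing over $i$ shows that $\sum_i u_i(y_i,x_{-i})+K(x,y)$ does not depend on $y$. Hence (1) becomes

$$
P(x,y)=\frac{e^{-\beta K(x,y)}}{\gamma(x)},\qquad \gamma(x)=\sum_z e^{-\beta K(x,z)}.
$$

The function $K$ in (2) is symmetric, so $\gamma(x)P(x,y)=\gamma(y)P(y,x)$. Thus $\pi\propto\gamma$ satisfies detailed balance. It is the unique stationary distribution because all entries of $P$ are positive. This proves the theorem. ∎

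## 4. A by-product: stability

The proof uses the symmetry of $H$ only in (4) and (5), so it tolerates errors.

Say that $P$ is *$\varepsilon$-reversible* if some positive function $\mu$ on $S$ satisfies

$$
\left|\log\frac{\mu(x)P(x,y)}{\mu(y)P(y,x)}\right|\le\beta\varepsilon\qquad\text{for all }x,y.
$$

Say that $\Psi$ is a *$\delta$-potential* if $|u_i(y)-u_i(x)+\Psi(y)-\Psi(x)|\le\delta$ whenever $x_{-i}=y_{-i}$.

**Proposition.** *If $P$ is $\varepsilon$-reversible, then the game has a pairwise $2n\varepsilon$-potential. If the game has a pairwise $\delta$-potential, then $P$ is $2n\delta$-reversible.*

The constants do not depend on the sizes of the strategy sets.

*Proof.* For the first claim, define $H$ and $\Phi$ as in Section 3, with $\mu$ in place of $\pi$. Then $|H(x,y)-H(y,x)|\le\varepsilon$. Equations (3) and (4) and the first line of (5) still hold, since they do not use symmetry. Averaging in (4) shows that $\Phi$ is an $\varepsilon/2$-potential.

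Let $\Psi$ be $-\frac12$ times the last line of (5), that is,

$$
\Psi(x)=-\frac12\Big[\sum_jH(x^j,x)-(n-1)H(o,x)\Big].
$$

This function is pairwise, as before. Comparing it with the first line of (5) gives $|\Psi-\Phi|\le(2n-1)\varepsilon/2$. So $\Psi$ is a potential with error at most $\varepsilon/2+(2n-1)\varepsilon\le2n\varepsilon$.

For the second claim, let $\Psi$ be a pairwise $\delta$-potential and build $K$ from it as in (2). Then

$$
K(x,y)-K(x,x)=\sum_i\big[\Psi(y_i,x_{-i})-\Psi(x)\big].
$$

Take $\mu(x)=T(x)\exp\big(-\beta K(x,x)-\beta\sum_i u_i(x)\big)$. The corresponding $H$ satisfies

$$
H(x,y)+K(x,y)=\sum_i\big[u_i(y_i,x_{-i})-u_i(x)+\Psi(y_i,x_{-i})-\Psi(x)\big].
$$

The right side has absolute value at most $n\delta$. Since $K$ is symmetric, $|H(x,y)-H(y,x)|\le2n\delta$. ∎
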